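\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Temporal Network Creation Games Have Equilibria\\ for Lifetime Four and on Almost All Host Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Temporal Reachability Network Creation Game, the nodes of a complete graph with time-labeled edges buy incident edges in order to reach each other along time-respecting paths. Bil\`o et al.\ (IJCAI 2023) conjectured that this game always has a pure Nash equilibrium. They proved this for host graphs of lifetime two and singled out lifetime three as a challenging open case.

We prove the conjecture for all host graphs of lifetime at most four. An equilibrium with at most $2n-3$ edges can be computed in polynomial time, although deciding whether a given profile is an equilibrium is NP-hard already for lifetime three. We also prove the conjecture for almost all host graphs of any lifetime. If the edges are ordered uniformly at random, then with high probability some equilibrium is a minimum temporal spanner, so the Price of Stability is exactly one. The conjecture remains open for worst-case host graphs of lifetime five or more.
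\end{abstract}

\section{Introduction}
Many networks have links that are available only at certain times, and many are built by agents who follow their own interests. The Temporal Reachability Network Creation Game (TRNCG) of Bil\`o et al.~\cite{B23} combines both features. Each agent is a node of a complete temporal host graph and buys as few incident edges as possible while reaching all other nodes by temporal paths. Every equilibrium is a temporal spanner, so the game describes how such spanners form without central control.

This interpretation requires that equilibria exist. The game has best response cycles~\cite{B23}, so existence does not follow from a potential function. Sparse spanners do not suffice either. A minimal spanner may contain an edge that some node relies on but that neither endpoint needs, and nobody pays for such an edge. Even if every edge is needed by its buyer, an agent may be able to replace several edges by one. Existence has been conjectured for all complete host graphs, but so far it was known only for lifetime two, where some label forms a spanning tree.

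\subsection{Our Approach}
We construct networks that consist of a forest of early edges and a set of stars of late edges. Every agent buys at most one forest edge, and the stars are bought by their centers. The centers are chosen such that no early edge they could buy leads them to a leaf of their own star. They are then forced to keep every star edge. This rules out all multi-edge deviations at once.

For lifetime four, we find suitable centers by asking how many connected components of label $2$ are needed to meet all components of label $1$. If one or two suffice, we take the centers from these components or from their vicinity. If more are needed, then every node is out of early reach of some possible center. In a random host graph, two centers with almost disjoint early neighborhoods suffice.

\subsection{Our Contribution}
Our main result (Theorem~\ref{thm:four}) is that every complete host graph of lifetime at most four has a Nash equilibrium with at most $2n-3$ edges, and that such an equilibrium can be computed in polynomial time. This settles the case of lifetime three posed in~\cite{B23} and the next case as well. Completeness of the host graph cannot be dropped (Proposition~\ref{prop:incomplete}).

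Our second result (Theorem~\ref{thm:random}) has no restriction on the lifetime. If the labels are drawn independently from $\{1,\dots,t\}$, for any $t=t(n)$, or if the edges are ordered at random, then an equilibrium exists with high probability.

Both results bound the Price of Stability, which is listed as unknown in~\cite{B25}. It is below $2$ for all these host graphs, and with high probability it equals $1$ for a random order (Corollary~\ref{cor:pos}).

We fall short of the full conjecture: we neither prove nor refute it for all host graphs of a fixed lifetime $t\ge5$.

\subsection{Related Work}
Network formation with a reachability objective goes back to Bala and Goyal~\cite{BG00}, and the temporal graph model is due to Kempe, Kleinberg and Kumar~\cite{KKK02}. The closest work is~\cite{B23}, which introduces the TRNCG, proves existence for lifetime two, and shows that recognizing equilibria is NP-hard from lifetime three on. The same authors later studied terminals and non-incident edges~\cite{B25}. They prove existence when only two nodes have to be reached, and existence of greedy equilibria when agents may buy arbitrary edges. Neither result covers the TRNCG. Other recent variants let the agents choose the labels~\cite{GKMS26} or take temporal distances into account~\cite{BX26}.

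Temporal cliques have spanners with $O(n\log n)$ edges~\cite{CPS21}, and Balig\'acs~\cite{Bal26} recently improved this to $7n$. These constructions do not address who pays for an edge.

The shapes of our networks are known. Routing all nodes through a common meeting point is the pivot technique of~\cite{CPS21}; see also~\cite{A24}. Routing them through a central $4$-cycle is the classical gossip scheme with $2n-4$ calls~\cite{BS72,HMS72}, and spanners of this kind in random temporal graphs appear in~\cite{CRRZ21}. Our contribution is to find such networks that are also stable. Determining labels by exclusion is a standard device in the study of monochromatic components~\cite{Gy11}.

\subsection{Model and Notation}
\paragraph{Temporal graphs.}
A \emph{host graph} $H=(V,\lambda)$ is a complete graph on $n\ge3$ nodes in which every edge $uv$ has one label $\lambda(uv)\in\{1,\dots,t\}$. We call $t$ the \emph{lifetime}. A \emph{temporal path} is a simple path with non-decreasing labels, and $u$ \emph{reaches} $v$ in a subgraph if it contains a temporal path from $u$ to $v$. A \emph{temporal spanner} is a subgraph in which every node reaches every node. An \emph{$i$-component} is the node set of a connected component of the graph on $V$ formed by the edges of label $i$. Single nodes can be $i$-components.

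\paragraph{The game.}
Every agent $v\in V$ chooses a set of incident edges to buy. Bought edges can be used by everyone, in both directions. The cost of $v$ is the number of edges it buys plus $K$ for every node it does not reach, where $K>1$. A strategy profile is a \emph{Nash Equilibrium (NE)} if no agent can lower its cost by changing its strategy. It is a \emph{Greedy Equilibrium (GE)} if no agent can do so by adding or removing one edge. Every NE is a GE.

An agent that misses a node gains by buying the direct edge to it. Hence a profile is a NE if and only if the bought edges form a temporal spanner and no agent can reach all nodes with fewer edges. Likewise, the minimum \emph{social cost}, that is, sum of all costs, equals the size of a minimum temporal spanner. The \emph{Price of Stability} of $H$ is the smallest social cost of a NE divided by this minimum.

\section{Certifying Equilibria}
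We first give a sufficient condition for a NE and then derive two constructions from it. This section applies to every lifetime.

\begin{definition}[scheme]
A \emph{scheme} with threshold $\theta$ consists of a spanning forest $F$ of rooted trees with labels at most $\theta$, a set $X\subseteq V$ of \emph{clients}, and for every client $x$ an \emph{owner} $o(x)\notin X$ with $\lambda(x\,o(x))>\theta$. Let $L$ be the set of edges between clients and their owners. In the associated profile, every non-root buys the edge to its parent in $F$, and every owner buys the edges to its clients.

A node $u$ \emph{sees} $x$ if $H$ has a temporal path from $u$ to $x$ with labels at most $\theta$ whose edges, except possibly the first, lie in $F$.
\end{definition}

\begin{lemma}\label{lem:scheme}
The profile of a scheme is a NE if
\begin{enumerate}
\item[(i)] $F\cup L$ is a temporal spanner;
\item[(ii)] no owner sees one of its clients;
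\item[(iii)] every non-root fails to reach some node once the edge to its parent is deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ switch to any strategy with which it reaches all nodes. Let $x$ be a client of $u$, and consider a temporal path from $u$ to $x$ in the new network. Only its first edge can lie outside $F\cup L$. If its last edge had label at most $\theta$, then so would all its edges, and $u$ would see $x$. Hence its last edge has a label above $\theta$. The only edge of $L$ at $x$ is $ux$, so the last edge is $ux$. The agent $x$ does not buy this edge, so $u$ does.

Thus $u$ still buys the edges to all its clients. If $u$ is not a root, then by (iii) it buys at least one more edge. In either case it buys at least as many edges as before.
\end{proof}

The edges of $L$ form disjoint stars, and a temporal path in $F\cup L$ uses all its edges from $F$ first. This gives a simple way to check (iii):
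\begin{equation}\label{eq:cut}
\parbox{0.85\textwidth}{\emph{Without the edge to its parent, $u$ reaches only nodes of its subtree and nodes of those stars of $L$ that meet its subtree.}}
\end{equation}

In our first construction, everyone passes through one component.

\begin{definition}[pivot]
A \emph{pivot} consists of a $\theta$-component $C$, a spanning forest $F_0$ with labels below $\theta$, and an owner $o(x)\in C$ for every $x\notin C$, such that
\begin{enumerate}
\item every tree of $F_0$ contains exactly one node of $C$, and all nodes of the tree reach this node in $F_0$;
\item for every $x\notin C$ we have $\lambda(x\,o(x))>\theta$, and there is no temporal path from $o(x)$ to $x$ with labels below $\theta$ whose edges, except possibly the first, lie in $F_0$.
\end{enumerate}
\end{definition}

If $F_0$ uses only label $1$, then the second condition holds whenever $\lambda(x\,o(x))>\theta$ and $o(x)$ lies outside the $1$-component of $x$. Indeed, a temporal path that ends with label $1$ has only label $1$.

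\begin{lemma}\label{lem:pivot}
Given a pivot, let $F$ consist of $F_0$ and a spanning tree of $C$ with label $\theta$, rooted at any node of $C$. The resulting scheme satisfies (i) and (ii) and has $2n-1-|C|$ edges. If the root is not an owner, then it is a NE.
\end{lemma}
\begin{proof}
Every node reaches $C$ through $F_0$, then all of $C$ at time $\theta$, and then all clients. A path by which $o(x)$ sees $x$ ends with an edge of $F_0$, so all its labels are below $\theta$. The definition of a pivot excludes this. If the root is not an owner, then it lies in no star, and (iii) follows from~\eqref{eq:cut}.
\end{proof}

The case $C=V$ says that a spanning tree with a single label is a NE. In our second construction, two owners serve each other's side.

\begin{definition}[split]
A \emph{split} with threshold $\theta$ consists of a partition $V=V_1\cup V_2$ with $|V_1|,|V_2|\ge2$ and, for $i\in\{1,2\}$, a \emph{hub} $a_i\in V_i$ and a tree $F_i$ spanning $V_i$ with labels at most $\theta$, such that
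\begin{enumerate}
\item every node of $V_i$ reaches $a_i$ in $F_i$;
\item $\lambda(a_{3-i}x)>\theta$ for all $x\in V_i$.
\end{enumerate}
A \emph{gate} of $V_i$ is a node $x\in V_i\setminus\{a_i\}$ that minimizes $\lambda(a_{3-i}x)$ over this set.
\end{definition}

\begin{lemma}\label{lem:split}
If $H$ has a split in which, for both $i$, every node of $V_i$ reaches a gate of $V_i$ in $F_i$, then $H$ has a NE with $2n-4$ edges.
\end{lemma}
\begin{proof}
Root $F_i$ at $a_i$, and let $a_{3-i}$ own all nodes of $V_i\setminus\{a_i\}$. The forest and the stars have $n-2$ edges each.

A node of $V_i$ reaches $a_i$ and from there $V_{3-i}\setminus\{a_{3-i}\}$. It also reaches a gate, then $a_{3-i}$, and then all of $V_i\setminus\{a_i\}$. This proves (i). The hub $a_i$ sees only nodes of $V_i$, which proves (ii). The star of $a_i$ contains no other node of $V_i$. So by~\eqref{eq:cut}, every other node of $V_i$ needs its parent edge to reach $a_i$, which proves (iii).
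\end{proof}

\section{Existence of Equilibria for Small Lifetime}
In Lemmas~\ref{lem:cut}--\ref{lem:many}, all labels lie in $\{1,2,3,4\}$ and no $i$-component equals $V$. We call $H$ \emph{solved} if it has a NE with at most $2n-3$ edges. By the previous section, $H$ is solved if it has a split as in Lemma~\ref{lem:split}, or a pivot with $|C|\ge2$ in which some node of $C$ is not an owner.

We write $A(v)$, $B(v)$, $C(v)$ and $D(v)$ for the $1$-, $2$-, $3$- and $4$-component of a node $v$. The $1$-components are called \emph{classes}. A $2$-component is \emph{wide} if it meets at least two classes. A set of nodes \emph{covers} $H$ if it meets every class. We constantly use that an edge between different $i$-components cannot have label $i$.

We start with host graphs in which the two early labels do not connect the nodes.

\begin{lemma}\label{lem:cut}
If $V$ can be partitioned into nonempty sets $V_1,V_2$ such that all edges between them have label $3$ or $4$, then $H$ is solved.
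\end{lemma}
\begin{proof}
Since label $4$ does not connect $V$, there are $a_1\in V_1$ and $a_2\in V_2$ in different $4$-components. Then $\lambda(a_1a_2)=3$. Let $C=C(a_1)$.

For $x\in V_i\setminus C$ we have $\lambda(xa_{3-i})=4$. Thus $x\notin D(a_i)$, and so $\lambda(xa_i)\le2$. Put $xa_i$ into $F_0$ and let $a_{3-i}$ own $x$. No edge of label at most $2$ joins $V_1$ and $V_2$, so this is a pivot. We are done unless $C=\{a_1,a_2\}$ and both nodes are owners.

In that case $F_0$ forms a split with threshold $2$. All edges from $a_{3-i}$ to $V_i\setminus\{a_i\}$ have label $4$, so every node other than the hubs is a gate. Each hub is adjacent to a gate in its tree, and Lemma~\ref{lem:split} applies.
\end{proof}

The remaining cases depend on how many $2$-components are needed to cover $H$.

\begin{lemma}\label{lem:one}
If some $2$-component $B$ covers $H$, then $H$ is solved.
\end{lemma}
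\begin{proof}
Choose $a_1,a_2\in B$ in different classes. Let $F_0$ be a forest of label $1$ that attaches every node to $B$. A node $x\notin B$ is owned by $a_2$ if $x\in A(a_1)$, and by $a_1$ otherwise. Its owner lies neither in $A(x)$ nor in $B(x)$, so this is a pivot with $\theta=2$. We are done unless $B=\{a_1,a_2\}$ and both nodes are owners.

In that case there are exactly two classes, each with at least two nodes. They form a split with threshold $1$ and hubs $a_1,a_2$. Every node reaches its whole class, so Lemma~\ref{lem:split} applies.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that no single $2$-component covers $H$, but $B_1\cup B_2$ does for two wide $2$-components $B_1,B_2$. Then $H$ is solved.
\end{lemma}
\begin{proof}
Let $P_i$ be the set of nodes of $B_i$ whose class misses $B_{3-i}$. Both sets are nonempty, since neither $B_1$ nor $B_2$ covers $H$.

We first describe a family of splits. Take any forest of label $1$ that spans $V$ and has exactly one node of $B_1\cup B_2$ in each tree. Let $V_i$ be the union of the trees attached to $B_i$. Let $F_i$ consist of these trees and a spanning tree of $B_i$ with label $2$. Then
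\begin{equation}\label{eq:reachB}
\text{every node of $V_i$ reaches all of $B_i$ in $F_i$.}
\end{equation}
For $a_i\in P_i$, all edges of label at most $2$ at $a_i$ end in $A(a_i)\cup B_i\subseteq V_i$. So any hubs $a_1\in P_1$ and $a_2\in P_2$ give a split with threshold $2$. By~\eqref{eq:reachB} and Lemma~\ref{lem:split}, it solves $H$ if $B_1$ and $B_2$ each contain a gate.

\medskip\noindent
\emph{Case 1: some $a_1\in P_1$ and $a_2\in P_2$ lie in a common $3$-component $C$.}
If $C=\{a_1,a_2\}$, then all edges from $a_{3-i}$ to $V_i\setminus\{a_i\}$ have label $4$. Every node of $B_i\setminus\{a_i\}$ is then a gate, and we are done.

Otherwise, root $F_i$ at $a_i$, and let $F_0$ consist of the parent edges of the nodes outside $C$. Let $a_{3-i}$ own the nodes of $V_i\setminus C$. These edges have label $4$. A path with labels at most $2$ that starts at $a_{3-i}$ and continues in $F_0$ stays in $V_{3-i}$. So this is a pivot, and a third node of $C$ is not an owner.

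\medskip
From now on, no $3$-component meets both $P_1$ and $P_2$. Then all edges between $P_1$ and $P_2$ have label $4$, so $P_1\cup P_2$ lies in one $4$-component $D$. Recall that $D\ne V$.

\medskip\noindent
\emph{Case 2: $V\setminus D\subseteq B_1\cup B_2$.}
By symmetry, there is a node $y\in B_2\setminus D$. Choose the forest of label $1$ such that every node $v\notin B_1\cup B_2$ with $\lambda(vy)=1$ is attached directly to $y$. Choose any hubs $a_1\in P_1$ and $a_2\in P_2$. Since $y\notin D$, we have $y\ne a_2$ and $\lambda(a_1y)=3$. So $y$ is a gate of $V_2$.

Now consider $v\in V_1\setminus B_1$. The label of $vy$ is not $1$, by the choice of the forest. It is not $2$, since $v\notin B_2$. It is not $4$, since $v\in D$. Hence $v\in C(y)=C(a_1)$. As $a_2\notin C(a_1)$, we get $\lambda(va_2)=4$. Therefore the minimum label from $a_2$ to $V_1\setminus\{a_1\}$ is attained in the nonempty set $B_1\setminus\{a_1\}$. So $B_1$ contains a gate as well.

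\medskip\noindent
\emph{Case 3: there is a node $y\notin D\cup B_1\cup B_2$.}
All edges from $y$ to $P_1\cup P_2$ have label $1$ or $3$, and $y$ does not have label $3$ to both sets. By symmetry, assume $P_1\subseteq A(y)$. Then $A(y)$ meets $B_1$ and misses $B_2$. It thus contains no node of $P_2$, so $P_2\subseteq C:=C(y)$. Fix $a\in P_2$.

We claim that $B_1\setminus A(y)\subseteq C$. For a node $b$ in this set we have $\lambda(ba)\ge3$. If $\lambda(ba)=3$, then $b\in C$. If $\lambda(ba)=4$, then $b\in D$, and the only possible label for $by$ is $3$. This proves the claim.

It follows that $C$ covers $H$: a class that meets $B_1$ contains $y$ or a node of $B_1\setminus A(y)$, and every other class meets $P_2$. Let $F_0$ be a forest of label $1$ that attaches every node to $C$.

Fix $b\in B_1\setminus A(y)$, which exists because $B_1$ is wide. The nodes $y,b,a\in C$ lie in three different classes and in three different $2$-components. So for every $x\notin C$, one of them lies outside $A(x)\cup B(x)$. It is joined to $x$ by label $4$ and can serve as the owner of $x$. If $|C|\ge4$, then some node of $C$ is not an owner, and we are done.

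So let $C=\{y,b,a\}$. Then there are exactly three classes. If $B(y)$ misses $A(a)$, then both $B(y)\cap A(a)$ and $A(y)\cap B(a)$ are empty. Hence one of $y$ and $a$ lies outside $A(x)\cup B(x)$ for every $x$. We then do not need $b$ as an owner and are done.

Otherwise $B(y)$ misses $A(b)$, because it does not cover $H$. Write $(c_1,c_2,c_3)=(y,b,a)$ and $A_j=A(c_j)$, with indices modulo $3$. Then $B(c_j)$ misses $A_{j+1}$ for every $j$. Let $c_j$ own $A_{j+1}\setminus\{c_{j+1}\}$. This is a pivot. The spanning tree of $C$ is a path, and we root it at its middle node. By Lemma~\ref{lem:pivot}, it remains to check (iii), for which we use~\eqref{eq:cut}.
\begin{itemize}
\item The subtree of a node in $A_j\setminus\{c_j\}$ meets only the star of $c_{j-1}$. Without its parent edge, this node misses $c_j$.
\item The subtree of a non-root $c_j$ is $A_j$, which meets only the stars of $c_{j-1}$ and $c_j$. Without its parent edge, $c_j$ misses $c_{j+1}$.
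\end{itemize}
So the scheme is a NE, and it has $2n-4$ edges.
\end{proof}

In the last case, the lack of a small cover itself provides the owners.

\begin{lemma}\label{lem:many}
Suppose that $H$ has a wide $2$-component $B$, but no union of at most two $2$-components covers $H$. Then $H$ is solved.
\end{lemma}
\begin{proof}
We first find a node $y$ such that
\begin{equation}\label{eq:y}
B(y)\cup C(y)\text{ covers }H.
\end{equation}
Let $Z\ne\emptyset$ be the union of the classes that miss $B$. All edges between $B$ and $Z$ have label $3$ or $4$.

Suppose that $B$ lies in one $4$-component $D$, and take any $y\notin D$. All edges from $y$ to $B\setminus A(y)$ have label $3$. So $C(y)$ meets every class that meets $B$. Fix $b\in B\setminus A(y)$. A node $z\in Z\setminus C(y)$ has $\lambda(zb)=4$ and therefore lies in $D$. Hence $\lambda(zy)\le2$, and the class of $z$ meets $B(y)$. This proves~\eqref{eq:y}.

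Now suppose that $b_1,b_2\in B$ lie in different $4$-components. If $Z\subseteq C(b_i)$ for some $i$, then $y=b_i$ satisfies~\eqref{eq:y}. We show that this must happen. Otherwise, the sets $Z_i=Z\setminus C(b_{3-i})$ are both nonempty. A node of $Z_i$ has label $4$ to $b_{3-i}$ and hence label $3$ to $b_i$. Thus
\[
Z_1\subseteq C(b_1)\cap D(b_2),\qquad Z_2\subseteq C(b_2)\cap D(b_1),\qquad C(b_1)\ne C(b_2).
\]
It follows that $Z_1$ and $Z_2$ partition $Z$ and that all edges between them have label at most $2$.

If $Z$ is a single class, let $B'$ be any $2$-component that meets it. If not, choose $z_1\in Z_1$ and $z_2\in Z_2$ in different classes. Then $\lambda(z_1z_2)=2$, and we let $B'=B(z_1)$. Every node of $Z_i$ lies in $A(z_{3-i})$ or in $B'$. In both cases $B\cup B'$ covers $H$, a contradiction. So a node $y$ with~\eqref{eq:y} exists.

We now build a pivot on $C=C(y)$. Attach every node to $B(y)\cup C$ by a forest of label $1$. Take a spanning tree of $B(y)$ with label $2$, rooted at $y$, and add the parent edges of the nodes in $B(y)\setminus C$. The resulting forest $F_0$ leads every node to $C$ along a temporal path.

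Let $x\notin C$. By assumption, some class $A$ misses both $B(x)$ and $B(y)$. By~\eqref{eq:y} it meets $C$, and we choose $o(x)\in A\cap C$. A temporal path from $o(x)$ to $x$ with labels at most $2$ would run first inside $A$ and then inside $B(x)$. These sets are disjoint, so $H$ has no such path. In particular, $\lambda(x\,o(x))=4$, and we have a pivot. No chosen class $A$ contains $y$, so $y$ is not an owner.
\end{proof}

\begin{theorem}\label{thm:four}
Every complete host graph of lifetime at most $4$ has a NE with at most $2n-3$ edges. Such a NE can be computed in polynomial time.
\end{theorem}
\begin{proof}
If some $i$-component equals $V$, then a spanning tree of label $i$ is a NE. Assume that this is not the case.

If some class meets no wide $2$-component, then all edges leaving it have label $3$ or $4$, and Lemma~\ref{lem:cut} applies. So assume that every class meets a wide $2$-component. If one $2$-component covers $H$, we use Lemma~\ref{lem:one}. If two are needed and suffice, we may assume that both are wide, since one that meets only a single class can be replaced by a wide one meeting that class. Then Lemma~\ref{lem:two} applies. Otherwise Lemma~\ref{lem:many} applies.

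The constructions only compute components and spanning forests and inspect pairs of nodes or components. They therefore run in polynomial time.
\end{proof}

The proof uses throughout that every pair of nodes has a label. This is necessary. The following example turns a best response cycle on three agents, similar to the one in~\cite{B23}, into an obstruction.

\begin{proposition}\label{prop:incomplete}
If the host graph is not required to be complete, then there is one with $10$ nodes and lifetime $4$ that has no GE.
\end{proposition}
\begin{proof}
Take nodes $u$ and $w_i,v_i,m_i$ for $i\in\mathbb Z_3$. The edges are $uw_i$ with label $1$, $w_iv_i$ and $v_im_i$ with label $2$, $m_iv_{i+1}$ with label $3$, and $v_iu$ with label $4$.

For each of the ordered pairs $(u,w_i)$, $(v_i,w_i)$, $(v_i,m_i)$ and $(v_{i+1},m_i)$, the direct edge is the only temporal path. So a GE contains all edges of label at most $3$. With these, $u$ reaches everyone and hence buys no edge of label $4$. Before time $4$, the agent $v_i$ reaches $v_{i+1}$ but neither $v_{i-1}$ nor $u$. Therefore it buys $v_iu$ if and only if $v_{i+1}u$ is absent. This cannot hold for all three values of $i$.
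\end{proof}

\section{Existence and Quality of Equilibria in Random Host Graphs}
For $t\in\mathbb N$, let $H(n,t)$ be the complete host graph whose labels are independent and uniform in $\{1,\dots,t\}$. Let $H(n,\infty)$ be the one whose labels are a uniformly random permutation of $1,\dots,\binom n2$. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{thm:random}
For every $t=t(n)\in\mathbb N\cup\{\infty\}$, with high probability $H(n,t)$ has a NE with at most $2n-4$ edges.
\end{theorem}
\begin{proof}
If $t\le n/(2\ln n)$, then the edges of label $1$ form a random graph with edge probability at least $2\ln n/n$. This graph is connected with high probability~\cite{ER59}, and a spanning tree is a NE.

Assume that $t$ is larger. Give every edge $e$ an independent uniform value $U(e)\in(0,1]$. Let $\lambda(e)=\lceil tU(e)\rceil$ if $t$ is finite, and let $\lambda(e)$ be the rank of $U(e)$ otherwise. Put $\delta=n^{-1/2}$ and $I_j=((j-1)\delta,j\delta]$. Labels are non-decreasing in $U$. For large $n$ we have $t\delta\ge1$, so there is a threshold $\theta$ with
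\begin{equation}\label{eq:theta}
U(e)\le4\delta\ \Rightarrow\ \lambda(e)\le\theta,
\qquad
U(e)>5\delta\ \Rightarrow\ \lambda(e)>\theta.
\end{equation}
For distinct nodes $a_1,a_2$, let $V_i$ consist of $a_i$ and all nodes $x\notin\{a_1,a_2\}$ with $U(a_ix)<U(a_{3-i}x)$. We show that some pair $a_1,a_2$ gives a split as in Lemma~\ref{lem:split}.

\medskip\noindent
\emph{Step 1: the trees.}
We claim that the following holds with high probability for all $a_1,a_2$, both $i$, and all $g\in V_i\setminus\{a_i\}$. The set $V_i\setminus\{a_i\}$ has a spanning tree with values at most $3\delta$ in which every node reaches $g$.

Fix $a_1,a_2$ and reveal their edges. Except with probability $e^{-\Omega(n)}$, the set $R=V_i\setminus\{a_i\}$ has at least $n/3$ nodes. The values inside $R$ are still independent and uniform. Fix $g\in R$ and build the tree in three layers, which use disjoint sets of edges.
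\begin{itemize}
\item Let $X_1$ consist of $\lceil\sqrt n/4\rceil$ nodes of $R$ whose edge to $g$ has its value in $I_3$. By Chernoff's bound, these exist except with probability $e^{-\Omega(\sqrt n)}$.
\item Let $X_2$ consist of all further nodes of $R$ that have an edge to $X_1$ with value in $I_2$. Each node qualifies independently with probability at least $1-e^{-1/4}>1/5$. So $|X_2|\ge n/20$ except with probability $e^{-\Omega(n)}$.
\item Each remaining node of $R$ has an edge to $X_2$ with value in $I_1$, except with probability at most $e^{-\sqrt n/20}$.
\end{itemize}
Attaching every node to the previous layer gives the tree. A union bound over the $O(n^3)$ choices proves the claim.

\medskip\noindent
\emph{Step 2: the hubs.}
Fix $k=\lceil\ln n\rceil$ disjoint pairs of nodes. Let $P$ be their union and $W=V\setminus P$. With probability $1-O(k^2\delta)$, all edges inside $P$ have values above $6\delta$. Call one of the pairs $(a_1,a_2)$ \emph{good} if there are $g_1,g_2\in W$ with
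\[
U(a_ig_i)\in I_4\quad\text{and}\quad U(a_{3-i}g_i)\in I_6\qquad(i=1,2),
\]
and every other $x\in W$ has $\max\{U(a_1x),U(a_2x)\}>6\delta$. This has probability
\[
|W|(|W|-1)\,\delta^4\,(1-36\delta^2)^{|W|-2}=e^{-36}+o(1).
\]
These events depend on disjoint sets of edges for the $k$ pairs. So with high probability some pair is good.

\medskip\noindent
\emph{Step 3: the split.}
Assume that the events of both steps hold, and take a good pair. Then $g_i\in V_i$, and every other $x\in V_i$ has $U(a_{3-i}x)>6\delta$. By~\eqref{eq:theta}, all edges from $a_{3-i}$ to $V_i$ have labels above $\theta$. Moreover, $g_i$ is a gate. Let $F_i$ consist of the tree from Step~1 for $g=g_i$ and the edge $g_ia_i$. Its labels are at most $\theta$, and every node of $V_i$ reaches both $g_i$ and $a_i$ in it. Lemma~\ref{lem:split} completes the proof.
\end{proof}

To compare these equilibria with the optimum, we use the gossip theorem~\cite{BS72,HMS72}: if $n\ge4$ and all labels are distinct, then every temporal spanner has at least $2n-4$ edges.

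\begin{corollary}\label{cor:pos}
The Price of Stability is less than $2$ for every complete host graph of lifetime at most $4$, and with high probability for $H(n,t)$. For $H(n,\infty)$ it equals $1$ with high probability.
\end{corollary}
\begin{proof}
Every temporal spanner has at least $n-1$ edges, so the first statement follows from Theorems~\ref{thm:four} and~\ref{thm:random}. In $H(n,\infty)$, the NE from Theorem~\ref{thm:random} matches the lower bound of the gossip theorem.
\end{proof}

\section{Conclusion and Outlook}
We proved that the TRNCG has sparse pure Nash equilibria on all host graphs of lifetime at most four and on almost all host graphs of any lifetime. For almost every ordering of the edges, stability costs nothing, since a minimum temporal spanner is itself an equilibrium.

Existence for arbitrary host graphs remains open, even for Greedy Equilibria. Lemma~\ref{lem:scheme} holds for every lifetime, but our way of finding owners uses that there are only two late labels. A natural next step is lifetime five. For lifetimes three and four, it also remains open whether our bound of $2$ on the Price of Stability can be improved.

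\end{document}
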